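# Splitting fields of G-varieties from a single fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichstein and Youssin bounded the degrees and Galois groups of the splitting fields of a $G$-variety from below, in terms of finite abelian subgroups with a smooth fixed point. We give one short proof of both bounds. They are read off from a single fixed point on an explicit finite quotient of a product of flag varieties. The proof uses no resolution of singularities, equivariant completion, going-up theorem, ramification theory or Laurent series.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$, and let $G$ be a linear algebraic group over $k$, not necessarily connected. A subgroup of $G$ is *toral* if it lies in a torus of $G$.

Let $X$ be a generically free $G$-variety that is *primitive*, meaning that $G$ permutes its irreducible components transitively. Then $K=k(X)^G$ is a field, and $X$ defines a class in $H^1(K,G)$. An extension $L/K$ *splits* $X$ if this class becomes trivial over $L$.

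We prove the two main results of Reichstein and Youssin [RY2, Theorems 1.1 and 1.2].

**Theorem.** *Let $H\subset G$ be a finite abelian subgroup that fixes a smooth point of $X$. Let $L/K$ be a finite extension that splits $X$.*

*(a) If $H$ is a $p$-group, then $[L:K]$ is divisible by $[H:H_T]$ for some toral subgroup $H_T\subset H$.*

*(b) If $L/K$ is Galois, then $\operatorname{Gal}(L/K)$ contains a copy of $H/H_T$ for some toral subgroup $H_T\subset H$.*

### Previous proofs

The proof in [RY2] constructs a smooth projective model of the cover $X_L$ of $X$, using equivariant completion and canonical resolution of singularities.

- Part (a) then follows from a going-up theorem [RY2, Theorem 2.7], which extends one proved by Kollár and Szabó [KS]. Its proof is an induction through normalized covers, using the ramification formula. With that theorem in hand, resolution can be avoided for (a).
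- Part (b) uses the further resolution theorem of [RY1], which makes all finite subgroups of stabilizers abelian.

The shortest approach to both bounds that I know is that of Ofek, Reichstein and Scavia [ORS, Theorem 1.2 and §3], building on Gille and Reichstein [GR]. They prove the bounds for torsors induced from connected $H$-torsors over $k_r=k((t_1))\cdots((t_r))$. In that setting they allow any characteristic prime to $|H|$, and $H$ need not be a $p$-group in (a).

Their proof uses the structure of the absolute Galois group of $k_r$, the fact that finite extensions of $k_r$ are isomorphic to $k_r$, and henselian valuations of rank $r$. To deduce the Theorem for a given $X$, one must also pass to equivariant formal coordinates at the fixed point, embed $K$ in some $k_r$, and decompose $L\otimes_K k_r$.

### What is new

The contribution here is the proof. Both approaches above analyse how $L/K$ ramifies at the fixed point. We avoid that analysis by encoding the extension in the target of a rational map defined on $X$ itself.

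Let $B$ be a Borel subgroup of $G$. A splitting field of degree $n$ gives an $n$-valued equivariant map from $X$ to $G/B$, that is, a rational map $X\dashrightarrow \operatorname{Sym}^n(G/B)$. An elementary lemma gives an $H$-fixed point in the target. So $n$ is a sum of sizes of $H$-orbits in $G/B$, and (a) follows.

For (b), we divide by the Galois group instead of the symmetric group. On its own, this exhibits $H/H_T$ only as a subquotient of the Galois group. We therefore also record the flag defined by the Vandermonde matrix of a primitive element of $L/K$. This makes the relevant stabilizer abelian, and it replaces the resolution theorem.

Several ingredients are borrowed. Lemma 1 is from [RY1], and its proof is that of [KS]. Detecting toral subgroups on $G/B$, and lifting a fixed point through a finite quotient, both occur in [RY2]. Invariant zero-cycles are a familiar tool in fixed point theory; see for example [H]. Using a flag variety to obtain abelian stabilizers is familiar from equivariant cohomology [Q].

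## 2. Conventions and standard facts

We recall how the class of $X$ is defined [P, §1.3]. A dense $G$-stable open subset $U\subset X$ is a principal $G$-bundle over an irreducible variety $Y$ with $k(Y)=K$. The class of $X$ is the class of the generic fibre. Thus, if $Y_L\to Y$ is a cover with function field $L$, then $L$ splits $X$ exactly when the bundle
$$X_L=U\times_Y Y_L\longrightarrow Y_L$$
is trivial over a dense open set. A trivialization gives a $G$-equivariant rational map $X_L\dashrightarrow G$, where $G$ acts on itself by left multiplication.

Fix a Borel subgroup $B$ of the identity component of $G$. Besides elementary Galois theory, we use four textbook facts.

**(F1)** The variety $G/B$ is projective. A finite subgroup of $G$ that fixes a point of $G/B$ lies in a conjugate of $B$, and is therefore toral [B, 11.1 and 10.6(5)]. In particular, a finite group of matrices that preserves a complete flag is abelian.

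**(F2)** The quotient of a projective variety by a finite group is a projective variety whose points are the orbits [PV, Theorems 4.14 and 4.16].

**(F3)** A rational map from a smooth variety to a projective variety is defined outside a closed subset of codimension at least $2$ [S, Chapter II, §3.1].

**(F4)** Every quotient of a finite abelian group is isomorphic to a subgroup of it. (Pass to character groups.)

## 3. The proof

**Lemma 1.** *Let $H$ be a finite abelian group, and let $f\colon V\dashrightarrow W$ be an equivariant rational map of $H$-varieties, with $W$ projective. If $H$ fixes a smooth point $v\in V$, then $H$ fixes a point of $W$.*

*Proof.* Replace $V$ by the component of its smooth locus that contains $v$, and induct on $\dim V$. Dimension $0$ is clear.

Otherwise, blow up $v$. The exceptional divisor $E=\mathbb P(T_vV)$ is smooth of dimension $\dim V-1$. It has an $H$-fixed point, because commuting operators have a common eigenvector. By (F3) applied to the blowup, $f$ induces an equivariant rational map $E\dashrightarrow W$. Apply the induction hypothesis. ∎

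Now let $X$, $H$ and $L$ be as in the Theorem. Let $M$ be the Galois closure of $L/K$, and put
$$\Gamma=\operatorname{Gal}(M/K),\qquad \Delta=\operatorname{Gal}(M/L),\qquad \Sigma=\Gamma/\Delta .$$
The set $\Sigma$ has $n=[L:K]$ elements, and $\Gamma$ acts faithfully on it. We let $H\times\Gamma$ act on $\Sigma$ through its second factor.

**Proposition 2.** *There is an abelian subgroup $S\subset H\times\Gamma$ such that*

1. *the projection $\rho\colon S\to H$ is surjective;*
2. *for every $\sigma\in\Sigma$, the image $\rho(S_\sigma)$ of the stabilizer $S_\sigma$ is toral.*

*Proof.* Let $\mathrm{Fl}$ be the variety of complete flags in the permutation representation $k^\Sigma$ of $\Gamma$. The group $G\times\Gamma$ acts on the projective variety
$$Z=(G/B)^\Sigma\times \mathrm{Fl}$$
by
$$(g,\gamma)\cdot\big((z_\sigma)_\sigma,\,F\big)=\big((g\,z_{\gamma^{-1}\sigma})_\sigma,\ \gamma F\big).$$

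*Step 1: a rational map $X\dashrightarrow Z/\Gamma$.* After shrinking $Y$, the field $M$ is the function field of an étale Galois cover $Y_M\to Y$ with group $\Gamma$. Put $X_M=U\times_Y Y_M$. Then $G\times\Gamma$ acts on $X_M$, with $X_M/\Gamma=U$ and $X_M/\Delta=X_L$.

If $f$ is a $\Delta$-invariant rational map on $X_M$ and $\sigma=\alpha\Delta\in\Sigma$, define the conjugate $f_\sigma(x)=f(\alpha^{-1}x)$. Then
$$f_\sigma(\gamma x)=f_{\gamma^{-1}\sigma}(x)\qquad(\gamma\in\Gamma).\tag{1}$$
We apply this to two maps.

First, since $L$ splits $X$, we have a $G$-equivariant, $\Delta$-invariant rational map
$$\varphi\colon X_M\to X_L\dashrightarrow G\to G/B .$$

Second, write $L=K(\theta)$ and regard $\theta$ as a $(G\times\Delta)$-invariant rational function on $X_M$. Its $n$ conjugates $\theta_\sigma$ are distinct elements of $M$. By Vandermonde's determinant, the vectors
$$v_j(x)=\big(\theta_\sigma(x)^j\big)_{\sigma\in\Sigma},\qquad j=0,\dots,n-1,$$
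form a basis of $k^\Sigma$ for general $x$. Let $F(x)$ be the flag
$$\langle v_0(x)\rangle\subset\langle v_0(x),v_1(x)\rangle\subset\cdots\subset k^\Sigma .$$

By (1), the rational map
$$X_M\dashrightarrow Z,\qquad x\longmapsto\big((\varphi_\sigma(x))_\sigma,\ F(x)\big),$$
is $(G\times\Gamma)$-equivariant. Dividing by $\Gamma$ gives an $H$-equivariant rational map $X\dashrightarrow Z/\Gamma$.

*Step 2: the fixed point.* By (F2) and Lemma 1, $H$ fixes a point of $Z/\Gamma$. That is, $H$ preserves the $\Gamma$-orbit of some point $z=((z_\sigma)_\sigma,F)\in Z$. Let $S$ be the stabilizer of $z$ in $H\times\Gamma$.

Every $h\in H$ satisfies $hz\in\Gamma z$, so $\rho$ is surjective.

The image of $S$ in $\Gamma\subset \mathrm{GL}(k^\Sigma)$ preserves the flag $F$, so it is abelian by (F1). Since $H$ is also abelian, so is $S$.

Finally, if $(h,\gamma)\in S$, then $hz_\sigma=z_{\gamma\sigma}$ for all $\sigma$. Hence $\rho(S_\sigma)$ fixes $z_\sigma\in G/B$, and it is toral by (F1). ∎

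**Proof of the Theorem.** Put $H_\sigma=\rho(S_\sigma)$, a toral subgroup of $H$. The map $\rho$ induces a surjection of abelian groups
$$S/S_\sigma\twoheadrightarrow H/H_\sigma .\tag{2}$$

(a) By (2), the size of the $S$-orbit of $\sigma$ is divisible by $[H:H_\sigma]$. These indices are powers of $p$, so the smallest of them divides the size of every orbit. It therefore divides $|\Sigma|=[L:K]$.

(b) Here $\Delta=1$, so $S_\sigma$ is the kernel of the projection $S\to\Gamma$. Thus $S/S_\sigma$ embeds in $\Gamma=\operatorname{Gal}(L/K)$. By (2) and (F4), so does $H/H_\sigma$. ∎

## 4. Complements

The proof of the Theorem is complete. This section records what else the same argument gives.

### Towers of extensions

For their application to division algebras, Reichstein and Youssin combine part (b) with another use of going up [RY2, Proposition 8.2]. Proposition 2 gives the combined statement directly.

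**Corollary 3.** *In the setting of the Theorem, let $H$ be a $p$-group. Suppose that $K\subset K'\subset L$, with $L/K'$ Galois with group $A$. Then there are subgroups $H_T\subset H'\subset H$ such that $H_T$ is toral, $[H:H']$ divides $[K':K]$, and $H'/H_T$ embeds in $A$.*

*Proof.* Put $\Delta'=\operatorname{Gal}(M/K')$, so that $\Delta'/\Delta=A$. Let $p^e$ be the largest power of $p$ dividing $[K':K]=|\Gamma/\Delta'|$. Some coset $\alpha\Delta'$ has an $S$-orbit whose size is not divisible by $p^{e+1}$. Let $S'$ be its stabilizer in $S$, and put $H'=\rho(S')$. Then $[H:H']$ is a power of $p$ dividing $[S:S']$, so it divides $p^e$.

Put $\sigma=\alpha\Delta$ and $H_T=\rho(S_\sigma)$, which is toral. The groups $S'$ and $S_\sigma$ are the preimages in $S$ of $\alpha\Delta'\alpha^{-1}$ and $\alpha\Delta\alpha^{-1}$. Hence the abelian group $S'/S_\sigma$ embeds in $A$. It surjects onto $H'/H_T$, and (F4) finishes the proof. ∎

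This recovers [RY2, Theorem 1.3]. The last step below is the comparison argument of Tignol and Amitsur, as used in [RY2, §8].

**Corollary 4.** *Let $D$ be the universal division algebra of degree $m=p^r$, with centre $K$. Let $K'/K$ be finite, let $p^e$ be the largest power of $p$ dividing $[K':K]$, and assume $e\le r-1$. If a finite Galois extension of $K'$ with group $A$ splits $D\otimes_K K'$, then $p^{2r-2e-2}$ divides $|A|$. In particular, $D\otimes_KK'$ is not a crossed product if $r\ge 2e+3$.*

*Proof.* By Procesi's description (see [RY2, Example 3.1]), $D$ corresponds to the variety $X$ of pairs of $m\times m$ matrices, with $\mathrm{PGL}_m$ acting by conjugation. The origin is a smooth fixed point.

Let $P$ be an abelian group of order $m$. Translations and multiplications by characters on $k[P]$ generate a subgroup $H\cong P\times P^*$ of $\mathrm{PGL}_m$. Its $m^2$ elements are represented by linearly independent matrices. The representatives of a toral subgroup are simultaneously diagonalizable, so such a subgroup has order at most $m$. By Corollary 3, $A$ contains a copy of a subquotient of $H$ of order at least $p^{r-e}$.

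Take $P=(\mathbb Z/p)^r$ and then $P=\mathbb Z/p^r$. We obtain abelian $p$-subgroups $I_1,I_2\subset A$ of order at least $p^{r-e}$, where $I_1$ has exponent $p$ and $I_2$ has rank at most $2$. Conjugate them into a common Sylow $p$-subgroup. Since $|I_1\cap I_2|\le p^2$, this Sylow subgroup has order at least $|I_1||I_2|/p^2\ge p^{2r-2e-2}$.

If $r\ge 2e+3$, it follows that $|A|>m$. A crossed product of degree $m$, however, is split by a Galois extension of degree $m$. ∎

### Non-affine groups

The Theorem also holds if $G$ is not affine. Take $B$ to be a Borel subgroup of the largest connected affine subgroup of $G$. Then $G/B$ is complete by Chevalley's structure theorem, and quasi-projective by Chow's theorem on homogeneous spaces. So (F1) holds, and Section 3 is unchanged.

### Positive characteristic

Suppose that $k$ has characteristic $\ell>0$ with $\ell\nmid|H|$, that $G$ is smooth and linear, and that $L/K$ is separable. Take the existence of the principal bundle $U\to Y$ as the meaning of "generically free and primitive". Then the Theorem and Corollary 3 still hold.

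Indeed, (F1) holds for finite groups of order prime to $\ell$, so only the commutativity of $S$ needs a new argument. The projection $\rho$ and the action on the successive quotients of the flag $F$ give a homomorphism
$$S\to H\times(k^\times)^n .$$
Its kernel is a finite unipotent group, hence an $\ell$-group. Its image is abelian of order prime to $\ell$. By the Schur–Zassenhaus theorem, the kernel has a complement in $S$. This complement is abelian and satisfies both conditions of Proposition 2, so we use it in place of $S$.
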